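\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\splits}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\MDI}{\mathrm{MDI}}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Characterizing the Impurities for Which\\ Mean Decrease in Impurity Is an $R^2$}
\author{Claude}
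\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mean Decrease in Impurity (MDI) is a standard measure of feature importance for random forests. For trees grown with squared error, the MDI of a feature is known to be the $R^2$ of a least-squares regression on the decision stumps that split on that feature. Trees are also grown with many other impurities, and we determine all those for which such an identity holds. Allowing any response space, loss, link and number of linear predictors, we prove that MDI is the $R^2$ of a regression on stumps if and only if the impurity decrease is a convex function of the response distributions in the two children. Among regular models with $d$ linear predictors, the identity is possible if and only if the impurity is a sum of at most $d$ variances and Poisson deviances, and the fit then has a closed form. In particular, entropy MDI with $C$ classes is an exact $R^2$. A regular model needs $C$ linear predictors for this, one more than multinomial regression uses. For misclassification error, absolute error, Huber loss and Gamma deviance, no model gives the identity.
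\end{abstract}

\noindent\textbf{Keywords:} interpretable machine learning, decision trees, feature importance, generalized linear models, entropy

\section{Introduction}

Scientists who fit a random forest (RF) \citep{breiman2001} often want to know which features drive the response. A common answer is Mean Decrease in Impurity (MDI), which credits each feature with the gains of the splits made on it. Since MDI is defined by the bookkeeping of an algorithm, its statistical meaning is not obvious.

\citet{agarwal2023} supplied such a meaning for regression trees. Each split defines a local decision stump, and their main theorem states that the normalized MDI of a feature $X_k$ is the $R^2$ of the ordinary least squares (OLS) regression on the stumps that split on $X_k$. This identity is the basis of their MDI+ method, which replaces OLS by a generalized linear model (GLM) or a robust regression.

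The proof of the identity uses orthogonality and is tied to squared error. Standard software, however, also grows trees with entropy, Poisson deviance and absolute error. One might expect each of these versions of MDI to be the $R^2$ of the matching regression, such as logistic regression for entropy. This is false: the logistic $R^2$ can equal one while the normalized entropy MDI is arbitrarily small (Remark~\ref{rem:logistic}). The question is then which impurities admit the identity with \emph{some} regression model.

In this paper, we answer this question. Our main result, Theorem~\ref{thm:main}, shows that \textbf{MDI is an $R^2$ if and only if the impurity decrease is convex}. It makes no assumption on the model. The model that we construct to prove sufficiency is infinite-dimensional, so we also ask what can be done with $d$ linear predictors. Under the usual regularity conditions of M-estimation, Theorem~\ref{thm:finite} shows that the impurity must be a sum of at most $d$ variances and Poisson deviances. For all such impurities, Theorem~\ref{thm:GP} gives the regression and its fitted values explicitly. It covers entropy, and its simplest case is the theorem of \citet{agarwal2023}.

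\paragraph{Organization.} Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:perspective} formulates the identity for general impurities and establishes it for variances and Poisson deviances. Section~\ref{sec:char} states the two characterizations and applies them to common impurities. Section~\ref{sec:discussion} discusses what remains open. Proofs are collected in Appendix~\ref{app:proofs}.

\section{Related Work}\label{sec:related}

We review what is known about MDI, and then the results on likelihoods and entropies that we draw on.

\subsection{Representations of MDI}

\paragraph{Squared error.} A regression tree is an OLS fit on its stumps \citep{klusowski2024}. \citet{li2019} wrote MDI as a covariance between the response and the attributions of \citet{saabas2014}, and noted that one-hot encoding reduces the Gini index to a variance. \citet{sun2022} extended the covariance formula to ridge-penalized boosting. \citet{scornet2023} related the sum of the MDI values to the $R^2$ of the whole tree. The feature-wise identity is due to \citet{agarwal2023}, and \citet{liang2026} build local importances on it. To our knowledge, it has been available only for variance and the Gini index.

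\paragraph{Other impurities.} \citet{louppe2013} and \citet{sutera2021} express the population MDI of totally randomized trees through mutual information and Shapley values. \citet{bourel2026} studies the split gains and consistency of trees grown with Bregman impurities. Our concern is instead an exact finite-sample regression identity for every tree.

\subsection{Likelihood Factorizations and Entropies}

\paragraph{Multiscale likelihoods.} \citet{kolaczyk2004} factor Gaussian, Poisson and multinomial likelihoods along a recursive partition. They fit such models in the unbalanced Haar basis, which is the stump basis in one dimension. Theorem~\ref{thm:GP} is an application of this factorization to MDI, combined with the Poisson treatment of multinomial data \citep{baker1994}. They also show that, among minimal steep one-parameter natural exponential families, only the Gaussian and Poisson families satisfy their factorization conditions in the mean parameter. Theorem~\ref{thm:finite} has a similar conclusion, but it assumes no likelihood or factorization and allows any link and any number of predictors.

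\paragraph{Convex Jensen differences.} The convexity condition in Theorem~\ref{thm:main} was studied by \citet{burbea1982}, and it underlies the tensorization of $\Phi$-entropies \citep{latala2000,chafai2004}. What is new here is its equivalence with a regression identity. Our proof borrows the passage from concave entropies to scoring rules \citep{gneiting2007} and a variational argument of \citet{tropp2012}. It also uses a two-parameter martingale majorant, in the spirit of two-parameter optimal stopping \citep{dalang1988}.

\section{A Regression Perspective for General Impurities}\label{sec:perspective}

Let $\Y$ be any set of responses and let $\PP$ be the set of finitely supported probability distributions on $\Y$. Write $\ip{P}{f}=\sum_{y\in\supp P}P(y)f(y)$, and let $\delta_y$ be the point mass at $y$. An \emph{impurity} is a concave function $I:\PP\to\R$ that vanishes at point masses and is continuous on the simplex over each finite subset of $\Y$. Its \emph{impurity decrease} with weight $w\in(0,1)$ is
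\[
\Delta_w(P,P')=I\big(wP+(1-w)P'\big)-wI(P)-(1-w)I(P').
\]

Consider a dataset $\{(\bx_i,y_i)\}_{i=1}^n\subset\R^p\times\Y$ and a tree $\splits$, that is, any collection of recursive axis-aligned splits whose nodes all contain samples. A node $t$ contains $N(t)$ samples, whose responses have empirical distribution $P_t$. The root is $t_0$, and $P_0=P_{t_0}$. If a split $s$ divides $t=t(s)$ into $t_L$ and $t_R$, put $w_c=N(t_c)/N(t)$ for $c\in\{L,R\}$, and define
\[
\hat\Delta(s)=\Delta_{w_L}(P_{t_L},P_{t_R}),\qquad
\psi(\bx;s)=\frac{N(t_R)\mathbf 1\{\bx\in t_L\}-N(t_L)\mathbf 1\{\bx\in t_R\}}{\sqrt{N(t_L)N(t_R)}}.
\]
The function $\psi(\cdot\,;s)$ is the local decision stump. For $A\subseteq\splits$, let
\[
\MDI_A=n^{-1}\sum_{s\in A}N(t(s))\,\hat\Delta(s).
\]
The MDI of $X_k$ is $\MDI_k=\MDI_{\splits^{(k)}}$, where $\splits^{(k)}$ is the set of splits on $X_k$. For an RF, this quantity is averaged over the trees.

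\subsection{Partial Models and Exactness}

A \emph{model} consists of a real vector space $W$, a set $\Theta\subseteq W$ and a loss $\ell:\Y\times\Theta\to(-\infty,\infty]$. Any link function is absorbed into $\ell$, and $\dim W$ is the number of linear predictors. The \emph{partial deviance} of $A\subseteq\splits$ is
\begin{equation}\label{eq:dev}
\Dev_A=\inf\Big\{\frac1n\sum_{i=1}^n\ell(y_i,\theta_i)\;:\;\theta_i=\alpha+\sum_{s\in A}\psi(\bx_i;s)\beta_s\in\Theta,\ \ \alpha,\beta_s\in W\Big\}.
\end{equation}

\begin{definition}
A model is \emph{exact} for $I$ if the identity
\begin{equation}\label{eq:exact}
\Dev_A=I(P_0)-\MDI_A
\end{equation}
holds for every dataset, every tree and every $A=\splits^{(k)}$.
\end{definition}

The tree with no splits gives $\Dev_\emptyset=I(P_0)$. Hence, when $I(P_0)>0$, an exact model satisfies
\[
\frac{\MDI_k}{I(P_0)}=1-\frac{\Dev_{\splits^{(k)}}}{\Dev_\emptyset}=:R^2_k .
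\]
In this language, \citet{agarwal2023} proved that OLS is exact for the variance.

The fits in \eqref{eq:dev} have a useful description. Call the splits in $A$ \emph{active} and the others \emph{inactive}. A function $t\mapsto\theta_t$ on the nodes is an \emph{$A$-martingale} if
\[
\theta_t=w_L\theta_{t_L}+w_R\theta_{t_R}\ \text{ at active splits},\qquad \theta_{t_L}=\theta_{t_R}=\theta_t\ \text{ at inactive splits}.
\]
Let $\psi_s(t)$ be the average of $\psi(\bx_i;s)$ over the samples in $t$.

\begin{lemma}\label{lem:mart}
The $W$-valued $A$-martingales are the functions $t\mapsto\alpha+\sum_{s\in A}\psi_s(t)\beta_s$ with $\alpha,\beta_s\in W$. The fits in \eqref{eq:dev} are therefore the leaf values of the $A$-martingales whose leaf values lie in $\Theta$.
\end{lemma}

Indeed, $\psi_s$ vanishes at the root and changes only across the split $s$, where its two increments are nonzero and have weighted mean zero.

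\subsection{Mean Decrease in Impurity as a Gaussian--Poisson $R^2$}

For $a:\Y\to[0,\infty)$, let $\Ent_P(a)=\ip{P}{a\log a}-\ip{P}{a}\log\ip{P}{a}$, where $0\log0=0$. We call $I$ \emph{Gaussian--Poisson of size $r+J$} if
\begin{equation}\label{eq:GP}
I(P)=\sum_{j=1}^r\Var_P(g_j)+\sum_{j=1}^J\Ent_P(a_j)
\end{equation}
for some functions $g_j:\Y\to\R$ and $a_j:\Y\to[0,\infty)$. Variance and Poisson deviance are the cases $g_1(y)=y$ and $a_1(y)=y$. The Gini index and the entropy arise by taking the $g_j$, or respectively the $a_j$, to be the class indicators.

Let $K(a,\mu)=a\log(a/\mu)-a+\mu$, with $K(0,\mu)=\mu$ and $K(a,0)=\infty$ for $a>0$. For $s\in\splits$ and $\bx\in t(s)$, let $t(s,\bx)$ be the child that contains $\bx$.

\begin{theorem}\label{thm:GP}
Let $I$ be given by \eqref{eq:GP}. The model with $\Theta=\R^r\times[0,\infty)^J$ and
\[
\ell\big(y,(\eta,\mu)\big)=\sum_{j=1}^r\big(g_j(y)-\eta_j\big)^2+\sum_{j=1}^JK\big(a_j(y),\mu_j\big)
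\]
satisfies \eqref{eq:exact} for every dataset, tree and $A\subseteq\splits$. The infimum in \eqref{eq:dev} is attained by
\[
\hat\eta_j(\bx)=\ip{P_0}{g_j}+\sum_{s\in A:\,\bx\in t(s)}\ip{P_{t(s,\bx)}-P_{t(s)}}{g_j},\qquad
\hat\mu_j(\bx)=\ip{P_0}{a_j}\prod_{s\in A:\,\bx\in t(s)}\frac{\ip{P_{t(s,\bx)}}{a_j}}{\ip{P_{t(s)}}{a_j}},
\]
with the convention $0/0=1$.
\end{theorem}

For entropy, the partial model is thus a Poisson regression with the identity link, fitted to each class indicator. Its predictions multiply the changes in class frequency along the path, whereas Saabas scores add them. Taking $A=\splits^{(k)}$ gives
\[
\MDI_k=\frac1n\sum_{i=1}^n\log\frac{\hat\mu_{y_i}(\bx_i)}{P_0(y_i)}.
\]
Because \eqref{eq:exact} holds for all $A$, adding the stumps of $X_k$ to those of any set of other features also lowers the deviance by exactly $\MDI_k$.

\begin{remark}\label{rem:logistic}
Logistic regression is far from exact. Take one sample with $\bx=(0,0)$ and $y=1$, one with $\bx=(0,1)$ and $y=0$, and $n-2$ with $\bx=(1,0)$ and $y=0$. Split on $X_1$, and then split $\{X_1=0\}$ on $X_2$. The stump on $X_2$ takes the values $1,-1,0$ on the three groups. Setting $\alpha=-M$ and $\beta=2M$ and letting $M\to\infty$ shows that the logistic $R^2_2$ equals $1$. For entropy, however, $\MDI_2/I(P_0)\le 2\log 2/\log n$.
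\end{remark}

\section{Characterizing When MDI Is an $R^2$}\label{sec:char}

We first allow arbitrary models and then restrict the number of linear predictors.

\subsection{Arbitrary Models}

\begin{theorem}\label{thm:main}
For any response space $\Y$ and any impurity $I$, the following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Some model is exact for $I$.
\item Some model with $\Theta$ convex and each $\ell(y,\cdot)$ convex satisfies \eqref{eq:exact} for every dataset, tree and $A\subseteq\splits$.
\item For every $w\in(0,1)$, the function $\Delta_w$ is convex on $\PP\times\PP$.
\item For all fixed covariates, every fixed tree, every $k$ and every random response vector taking finitely many values, $\E\,\MDI_k\ge\MDI_k^0$. Here $\MDI_k^0$ is computed with $\E P_t$ in place of each $P_t$.
\end{enumerate}
\end{theorem}

Condition (c) says that stratifying by a variable independent of a split never lowers the average gain of that split. Condition (d) says that MDI is always optimistic. \citet{agarwal2023} derived the optimism of variance MDI from their $R^2$ identity, and the theorem shows that the two properties are equivalent in general.

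The necessity of (c) comes from pooling two datasets and uses only a tree with three leaves. For sufficiency, we build a model that has the right fitted loss on every dataset. The main task is to show that no other fit does better, which we do by constructing a dual certificate.

\subsection{Models with Finitely Many Linear Predictors}

\begin{definition}\label{def:regular}
A model with $W=\R^d$ is \emph{regular} if there are an empirical distribution $P_*$ and an interior point $\theta_*$ of $\Theta$ such that, with $L_*(\theta)=\ip{P_*}{\ell(\cdot,\theta)}$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item each $\ell(y,\cdot)$ is finite near $\theta_*$ and twice differentiable at $\theta_*$;
\item the Hessian of $L_*$ at $\theta_*$ is positive definite;
\item $\inf\{L_*(\theta):\|\theta-\theta_*\|\ge\varepsilon\}>L_*(\theta_*)$ for every $\varepsilon>0$.
\end{enumerate}
\end{definition}

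These conditions concern only the intercept-only fit to a single dataset, and they do not require convexity.

\begin{theorem}\label{thm:finite}
Let $d\ge1$. An impurity has a regular exact model with $d$ linear predictors if and only if it is Gaussian--Poisson of size at most $d$.
\end{theorem}

Some regularity is needed here. If $|\Y|\le|\R|$, every impurity satisfying (c) has an exact model with $d=1$ whose loss has no regularity at all (Remark~\ref{rem:wild}).

\subsection{Consequences for Common Impurities}

Suppose that $\Y\subseteq\R$ has at least two points, and let $\mathcal M$ be the interior of its convex hull. Let $\phi$ be continuous on the convex hull and $C^3$ on $\mathcal M$, with $\phi''=1/V>0$. The \emph{deviance impurity} with variance function $V$ is $I(P)=\E_P\phi(Y)-\phi(\E_PY)$. A \emph{GLM} for it has the loss
\[
\ell(y,\theta)=\phi(y)-\phi(\mu(\theta))-\phi'(\mu(\theta))\,(y-\mu(\theta)),
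\]
where the inverse link $\mu$ is a $C^2$ diffeomorphism from an open interval onto $\mathcal M$.

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item A deviance impurity has an exact model if and only if $V$ is concave on $\mathcal M$.
\item If a GLM is exact, then both its variance function and its link are affine.
\item The entries of Table~\ref{tab:examples} hold.
\end{enumerate}
\end{corollary}

\begin{table}[h]
\centering\small
\begin{tabular}{lcc}
\toprule
\textbf{Impurity} & \textbf{Exact model} & \textbf{Least $d$, regular model}\\
\midrule
Variance; Poisson deviance & yes & $1$\\
Gini index, $C\ge2$ classes & yes & $C-1$\\
Entropy, $C\ge2$ classes & yes & $C$\\
Tsallis entropy $1-\sum_yP(y)^q$, $1<q<2$ & yes & none\\
Deviance on $[0,\infty)$ with $V(\mu)=\mu^\gamma$, $0<\gamma<1$ & yes & none\\
Gamma, inverse Gaussian, negative binomial deviance & no & none\\
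Misclassification, absolute error, quantile loss, Huber loss & no & none\\
\bottomrule
\end{tabular}
\caption{Whether MDI is an $R^2$ for common impurities. In the last row, the impurity is the smallest average loss of a constant prediction.}
\label{tab:examples}
\end{table}

In particular, no change of link or loss makes a regular model with one linear predictor exact for binary entropy.

\section{Discussion}\label{sec:discussion}

The $R^2$ interpretation of MDI extends well beyond squared error, and it stops exactly where the impurity decrease ceases to be convex. This bears on the design of methods such as MDI+. Unpenalized logistic or Huber regression on the stumps measures something different from entropy or Huber MDI. A method that is meant to reduce to entropy MDI can start from the Poisson model of Theorem~\ref{thm:GP}. We have not tested whether doing so improves feature rankings.

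Our results have two limits. First, they are in-sample identities, so they do not remove the overfitting of MDI. Second, the model behind Theorem~\ref{thm:main} proves existence but is not meant for computation. It is natural to ask whether Theorem~\ref{thm:finite} remains true for all continuous losses on open subsets of $\R^d$, without Definition~\ref{def:regular}. We have not settled this.

\appendix
\section{Main Proofs}\label{app:proofs}

Summing impurity decreases over the tree gives, for every $A\subseteq\splits$,
\begin{equation}\label{eq:tele}
\sum_{\text{leaves }t}N(t)I(P_t)+n\,\MDI_{\splits\setminus A}=n\,I(P_0)-n\,\MDI_A .
\end{equation}

We will also use the \emph{three-leaf tree}. Its samples lie at $(0,0)$, $(0,1)$ and $(1,0)$. The root is split on $X_1$, and $\{X_1=0\}$ is split on $X_2$ with weights $w$ and $1-w$. By Lemma~\ref{lem:mart}, the fits for $A=\splits^{(2)}$ assign arbitrary values $v_+,v_-$ to the first two leaves and $wv_++(1-w)v_-$ to the third, subject to all three values lying in $\Theta$.

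\subsection{Proof of Theorem~\ref{thm:GP}}

The coordinates separate in both \eqref{eq:dev} and \eqref{eq:GP}, so we treat a single coordinate. Let $a$ be its response function, let $\bar a_t=\ip{P_t}{a}$, and let $B(a,\theta)$ be either $(a-\theta)^2$ or $K(a,\theta)$. In both cases $B$ is nonnegative and jointly convex, and
\begin{equation}\label{eq:bv}
\ip{P}{B(a,\theta)}=I(P)+B(\ip{P}{a},\theta).
\end{equation}
Take an $A$-martingale $\theta$ with values in $\Theta$, and put $R_t=N(t)B(\bar a_t,\theta_t)$. By \eqref{eq:bv}, its total loss is $\sum_{\text{leaves}}\{N(t)I(P_t)+R_t\}$. At an inactive split, \eqref{eq:bv} gives $R_{t_L}+R_{t_R}=R_t+N(t)\hat\Delta(s)$. At an active split, joint convexity gives $R_{t_L}+R_{t_R}\ge R_t$. Since $R_{t_0}\ge0$, the total loss is at least the left side of \eqref{eq:tele}.

The stated fits are the leaf values of $A$-martingales with $R_{t_0}=0$. At an active split, $\hat\eta$ leaves the residual $\bar a_t-\theta_t$ unchanged. Likewise $\hat\mu$ multiplies the pair $(\bar a_t,\theta_t)$ by a factor whose weighted mean over the children is one, and $K$ is homogeneous of degree one. In both cases $R_{t_L}+R_{t_R}=R_t$, so the bound is attained. \qed

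\subsection{Proof of Theorem~\ref{thm:main}}

Clearly (b) implies (a), and (c) implies (d) by Jensen's inequality. By continuity, (c) follows once $\Delta_w$ is midpoint convex for rational $w$ and rational distributions. Fix such a $w$ and rational $P_L,P_R,P'_L,P'_R$. Choose sample sizes $n_L,n_R$ in the ratio $w:(1-w)$ for which $P_c$ and $P'_c$ are empirical distributions of $n_c$ points.

\paragraph{(d) implies (c).} Use a tree with one split. Let the children have distributions $(P_L,P_R)$ or $(P'_L,P'_R)$, each with probability $1/2$. Then (d) is the required midpoint inequality.

\paragraph{(a) implies (c).} Let $P=wP_L+(1-w)P_R$ and $P'=wP'_L+(1-w)P'_R$. Use the three-leaf tree with leaf sizes $n_L$, $n_R$ and $n_L+n_R$. Consider one dataset with leaf distributions $(P_L,P_R,P')$, another with $(P'_L,P'_R,P)$, and the dataset obtained by pooling them. All three have the root distribution $(P+P')/2$ and the same set of fits. The average loss of a fit on the pooled data is the mean of its average losses on the two parts. Hence the pooled partial deviance is at least the mean of the other two. By \eqref{eq:exact}, this says that
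\[
\Delta_w\Big(\frac{P_L+P'_L}2,\frac{P_R+P'_R}2\Big)\le\frac12\Delta_w(P_L,P_R)+\frac12\Delta_w(P'_L,P'_R).
\]

\paragraph{(c) implies (b).} The proof has six steps.

\step{Step 1: Obtain a scoring rule.} Write $P\ll Q$ if $\supp P\subseteq\supp Q$. On the convex set of such pairs, define
\[
D(P,Q)=\lim_{w\downarrow0}\frac{\Delta_w(P,Q)}{w}=I(Q)+I'(Q;P-Q)-I(P).
\]
The directional derivative is finite because $Q$ lies in the relative interior of the simplex over $\supp Q$. We have $D\ge0$ and $D(Q,Q)=0$. As a limit of convex functions, $D$ is jointly convex.

Fix a finite set $F\subseteq\Y$. For each $P$ supported in $F$, the function $D(P,\cdot)$ is finite and convex on the open simplex over $F$, hence continuous there. The map $P\mapsto D(P,Q)+I(P)$ is affine whenever $I$ is differentiable at $Q$. Such points are dense, so the map is affine for every $Q$ in the open simplex. Setting $\sigma_Q(y)=D(\delta_y,Q)$ on $\supp Q$ and $\sigma_Q=\infty$ elsewhere, we obtain
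\begin{equation}\label{eq:score}
D(P,Q)=\ip{P}{\sigma_Q}-I(P),\qquad \ip{Q}{\sigma_Q}=I(Q).
\end{equation}
For a split $s$ of $t$ and $c\in\{L,R\}$, attach to the edge from $t$ to $t_c$ the function $\kappa_c$ that equals $\sigma_{P_{t_c}}-\sigma_{P_t}$ on $\supp P_{t_c}$ and $\infty$ elsewhere. By \eqref{eq:score},
\begin{equation}\label{eq:kappa}
\sum_cw_c\ip{P_{t_c}}{\kappa_c}=-\hat\Delta(s).
\end{equation}

\step{Step 2: Prove a concavity inequality.} If $f:\Y\to(-\infty,\infty]$ is finite at only finitely many points, let
\[
\Gamma(f)=\sup_{P\in\PP}\{I(P)-\ip{P}{f}\}\in[-\infty,\infty).
\]
We claim that, for every split,
\begin{equation}\label{eq:gamma}
\sum_cw_c\,\Gamma(f+\kappa_c)\le\Gamma(f).
\end{equation}
Take $Q_L,Q_R$ with $\ip{Q_c}{f+\kappa_c}<\infty$. (If there are none, the left side is $-\infty$.) Then $Q_c\ll P_{t_c}$. With $Q=\sum_cw_cQ_c$, identity \eqref{eq:score} and the convexity of $D$ give
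\begin{align*}
\sum_cw_c\{I(Q_c)-\ip{Q_c}{f+\kappa_c}\}
&=-\sum_cw_cD(Q_c,P_{t_c})+\ip{Q}{\sigma_{P_t}}-\ip{Q}{f}\\
&\le-D(Q,P_t)+\ip{Q}{\sigma_{P_t}}-\ip{Q}{f}=I(Q)-\ip{Q}{f}.
\end{align*}
Taking suprema proves \eqref{eq:gamma}.

\step{Step 3: Define the model on a set of points.} A \emph{problem} $\omega$ is a dataset together with a tree and a set $A$ of active splits. For a node $u$ of $\omega$, let $f_u$ be $\sigma_{P_0}$ plus the functions $\kappa$ on the active edges between the root and $u$. It is finite on $\supp P_u$. At the root, $\Gamma(\sigma_{P_0})=0$ by \eqref{eq:score}. Using \eqref{eq:gamma} and working down the tree, we can therefore choose a real $A$-martingale $m$ that vanishes at the root and satisfies $m_u\ge\Gamma(f_u)$ at every node.

Let $e_u=(1,(\psi_s(u))_{s\in A})$, a vector in $W_\omega=\R^{1+|A|}$. It determines the active edges above $u$, and hence $f_u$ and $m_u$. Let $W=\bigoplus_\omega W_\omega$ be the direct sum over all problems, let $\Theta_0\subset W$ be the set of all the points $e_u$, and define
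\[
\ell(y,e_u)=f_u(y)+m_u .
\]
For the problem $\omega$ itself, $u\mapsto e_u$ is an $A$-martingale. The terms $m_u$ average to zero over the samples. By \eqref{eq:score} and \eqref{eq:kappa}, this fit therefore has average loss $I(P_0)-\MDI_A$. This proves the inequality $\le$ in \eqref{eq:exact}.

\step{Step 4: Make the model convex.} Let $\Theta$ be the convex hull of $\Theta_0$. Each point of $\Theta_0$ is either the root point of a problem or one of the two child points of a unique active split. At an active split of $u$ we have $e_u=\sum_cw_ce_{u_c}$. We also have $\ell(y,e_u)\le\sum_cw_c\ell(y,e_{u_c})$ for all $y$, because $\sum_cw_c\kappa_c(y)\ge0$ by the convexity of $D(\delta_y,\cdot)$.

Call a finitely supported distribution on $\Theta_0$ \emph{reduced} if it never gives positive mass to both child points of an active split. Any such distribution can be reduced by processing the active splits from the deepest upward. At each split, move mass from the two children to the parent, in the ratio $w_L:w_R$, until one child is empty. This preserves the mean and does not increase the expectation of any $\ell(y,\cdot)$.

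Two reduced distributions $\pi,\pi'$ with the same mean coincide. Otherwise, suppose first that they differ at a child point, and take a deepest active split $s$ where this happens. The coordinate $\psi_s$ of their means shows that $\pi-\pi'$ is nonzero and of the same sign at both child points of $s$. Then one of $\pi,\pi'$ is not reduced. So they agree at all child points, and the first coordinate of each $W_\omega$ shows that they agree at the root points.

For $\theta\in\Theta$, define $\ell(y,\theta)$ as the expectation of $\ell(y,\cdot)$ under the reduced distribution with mean $\theta$. This extends the definition in Step 3. It is also the least expectation over all finitely supported distributions on $\Theta_0$ with mean $\theta$, so $\ell(y,\cdot)$ is convex.

\step{Step 5: Construct a dual certificate.} Fix a problem $\omega'$, with nodes $t$, root $t_0$, splits $\splits'$ and active set $A'$. Let $h_t$ be the sum of the functions $\kappa$ on the \emph{inactive} edges between $t_0$ and $t$. For any problem $\omega$, with nodes $u$ and active set $A$, put
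\[
\Phi(t,u)=\Gamma(h_t+f_u)-m_u .
\]
Then $\Phi(t_0,u)\le0$. By \eqref{eq:gamma}, the weighted mean of $\Phi$ over two children is at most its value at the parent, both at inactive splits of $\omega'$ and at active splits of $\omega$. Across all other splits, $\Phi$ is unchanged.

We construct a real function $\Lambda(t,u)\ge\Phi(t,u)$ that is an $A$-martingale in $u$ and an $(\splits'\setminus A')$-martingale in $t$. Start from $\Lambda(t_0,\cdot)=0$ and work down $\omega'$. At an active split of $t$, copy $\Lambda(t,\cdot)$ to both children.

At an inactive split of $t$, with weights $w_c$, define the pair $\Lambda(t_L,u),\Lambda(t_R,u)$ by working down $\omega$. At the root $u_0$ we have $\sum_cw_c\Phi(t_c,u_0)\le\Lambda(t,u_0)$, so we can choose numbers $\Lambda(t_c,u_0)\ge\Phi(t_c,u_0)$ with weighted mean $\Lambda(t,u_0)$. Across an inactive split of $\omega$, copy the pair. At an active split of $u$, with weights $w'_b$, write $\Phi_{cb}=\Phi(t_c,u_b)$. Then
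\[
\rho_c=\Lambda(t_c,u)-\sum_bw'_b\Phi_{cb}\ge0,\qquad
\rho'_b=\Lambda(t,u_b)-\sum_cw_c\Phi_{cb}\ge0 .
\]
Any entry $\Phi_{cb}=-\infty$ is first replaced by a real number negative enough to preserve these inequalities. Both $\sum_cw_c\rho_c$ and $\sum_bw'_b\rho'_b$ equal $\nu=\Lambda(t,u)-\sum_{c,b}w_cw'_b\Phi_{cb}$. Set
\[
\Lambda(t_c,u_b)=\Phi_{cb}+\rho_c\rho'_b/\nu ,
\]
omitting the last term if $\nu=0$. These four numbers dominate $\Phi$. Their weighted mean over $b$ is $\Lambda(t_c,u)$, and their weighted mean over $c$ is $\Lambda(t,u_b)$. This completes the construction.

By Lemma~\ref{lem:mart}, the $A$-martingale $\Lambda(t,\cdot)$ is a linear function of $e_u$. Combining all $\omega$, we obtain linear functionals $\Lambda_t$ on $W$ with $\Lambda_t(e_u)=\Lambda(t,u)$. They form an $(\splits'\setminus A')$-martingale, and $\Lambda_{t_0}=0$.

\step{Step 6: Bound the loss of every fit.} The function $h_t$ is finite on $\supp P_t$. For $\theta=e_u$, the definition of $\Gamma$ and the bound $\Phi\le\Lambda$ give
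\begin{equation}\label{eq:cert}
\ip{P_t}{\ell(\cdot,\theta)}\ge I(P_t)-\ip{P_t}{h_t}-\Lambda_t(\theta).
\end{equation}
Averaging over reduced distributions extends \eqref{eq:cert} to all $\theta\in\Theta$.

Now let $t\mapsto\theta_t$ be any $A'$-martingale with leaf values in $\Theta$. At each split of $\omega'$, one of $\Lambda_t$ and $\theta_t$ is unchanged and the other is the weighted mean of its children. Hence
\[
\sum_{\text{leaves}}N(t)\Lambda_t(\theta_t)=n\Lambda_{t_0}(\theta_{t_0})=0.
\]
By \eqref{eq:kappa}, $\sum_{\text{leaves}}N(t)\ip{P_t}{h_t}=-n\,\MDI_{\splits'\setminus A'}$. Multiply \eqref{eq:cert} at $\theta=\theta_t$ by $N(t)$, sum over the leaves and use \eqref{eq:tele}. The total loss is at least $nI(P_0)-n\,\MDI_{A'}$, which is the inequality $\ge$ in \eqref{eq:exact}. \qed

\begin{remark}\label{rem:wild}
The model restricted to $\Theta_0$ is also exact. After rescaling each coordinate, the points of $\Theta_0$ have integer coordinates. If $|\Y|\le|\R|$, their rational span has dimension at most $|\R|$, so it has a $\mathbb Q$-linear injection into $\R$. The martingale equations have rational coefficients, so they hold before this injection if and only if they hold after it. The image is an exact model with one linear predictor.
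\end{remark}

\subsection{Proof of Theorem~\ref{thm:finite}}

Suppose that $I$ is Gaussian--Poisson of size at most $d$. Discard any $a_j$ that is identically zero, and add functions $g_j=0$ until the size is $d$. Choose $P_*$ with $\ip{P_*}{a_j}>0$ for all $j$. The model of Theorem~\ref{thm:GP} is then regular at the vector of means of the $g_j$ and $a_j$ under $P_*$.

For the converse, we compute the Hessian of $I$ and apply the following lemma.

\begin{lemma}\label{lem:pencil}
Let $H$ be an affine map from $\R^m$ to the symmetric $d\times d$ matrices, with $H(0)\succ0$, and let $Z\in\R^{d\times m}$. Suppose that $Z^TH(x)^{-1}Z$ is the Hessian of a function near $0$. Then on $U=\{x:H(x)\succ0\}$,
\begin{equation}\label{eq:pencil}
Z^TH(x)^{-1}Z=2\sum_{j=1}^r\nabla g_j\nabla g_j^T+\sum_{j=1}^J\frac{\nabla a_j\nabla a_j^T}{a_j(x)},
\end{equation}
where $r+J\le d$, the $g_j$ are linear, and the $a_j$ are affine and positive on $U$.
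\end{lemma}

\begin{proof}
Call the function $f$. Replacing $Z$ by $H(0)^{-1/2}Z$ and transforming $H$ accordingly, we may assume that $H(x)=\mathrm{Id}+B(x)$ with $B$ linear. Take an open ball $O$ on which $B(x)$ has the largest possible number of distinct eigenvalues. On $O$, these eigenvalues $\lambda_i(x)$ and their eigenprojections $\Pi_i(x)$ are smooth. After shrinking $O$, each $\lambda_i$ is either identically zero or nowhere zero. Put $M_i=Z^T\Pi_iZ\succeq0$. By homogeneity, $x\cdot\nabla\lambda_i=\lambda_i$ and $x\cdot\nabla M_i=0$.

For $x\in O$ and small $\tau>0$, we have $\nabla^2f(\tau x)=\sum_iM_i(x)/(1+\tau\lambda_i(x))$. Differentiating the $(j,k)$ entry in $x_l$ gives
\[
\tau\,\partial_{jkl}f(\tau x)=\sum_i\left\{\frac{\partial_l(M_i)_{jk}}{1+\tau\lambda_i}-\frac{\tau\,(M_i)_{jk}\,\partial_l\lambda_i}{(1+\tau\lambda_i)^2}\right\}.
\]
The left side is symmetric in $(j,k,l)$. Since the $\lambda_i$ are distinct, the functions $1/(1+\tau\lambda_i)$ and $\tau/(1+\tau\lambda_i)^2$ of $\tau$ are linearly independent. So for each $i$, both $\partial_l(M_i)_{jk}$ and $(M_i)_{jk}\partial_l\lambda_i$ are symmetric in $(j,k,l)$.

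Fix an $i$ for which $\lambda_i$ is nowhere zero, and drop the index. Then $\nabla\lambda\ne0$. The second symmetry gives $M=\zeta\,\nabla\lambda\nabla\lambda^T$, where $\zeta=x^TMx/\lambda^2\ge0$. The first symmetry gives $\sum_jx_j\partial_lM_{jk}=x\cdot\nabla M_{lk}=0$. It follows that
\[
\nabla(x^TMx)=2Mx,\qquad\text{and the Jacobian of }x\mapsto Mx\text{ is }M .
\]
Substitute $x^TMx=\zeta\lambda^2$ and $Mx=\zeta\lambda\nabla\lambda$. The first identity gives $\nabla\zeta=0$, and the second then gives $\zeta\nabla^2\lambda=0$. So either $M=0$ on $O$, or $\zeta$ is a positive constant and $\lambda$ is linear on $O$. In the latter case $M$ is constant, and $M/(1+\lambda)=\nabla a\nabla a^T/a$ for the affine function $a=\zeta(1+\lambda)$.

If some $\lambda_i$ is identically zero, its matrix $M_i$ is also constant, because $\sum_iM_i=Z^TZ$. It can be written as $2\sum_{j\le r}\nabla g_j\nabla g_j^T$ with $r\le\operatorname{rank}\Pi_i$. The ranks of the $\Pi_i$ sum to $d$, so $r+J\le d$.

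We have proved \eqref{eq:pencil} on an open set of points $\tau x$, so it holds as an identity of rational functions. Finally, each $a_j$ is nonconstant with $a_j(0)>0$, and $U$ is convex. If some $a_j$ vanished in $U$, the trace of the right side would diverge at the first zero along a segment from $0$. The left side is continuous on $U$, so this is impossible.
\end{proof}

Now take a regular exact model. Translate it so that $\theta_*=0$, and set $\ell=\infty$ outside $\Theta$. Exactness on datasets with one sample gives $\ell\ge0$. Let $z(y)$ and $H(y)$ be the gradient and Hessian of $\ell(y,\cdot)$ at $0$, and let
\[
b_y(v)=\ell(y,v)-\ell(y,0)-z(y)^Tv .
\]
We write $z_Q$, $H_Q$ and $b_Q$ for their integrals against a finitely supported measure $Q$. Note that $z_{P_*}=0$, so $b_{P_*}=L_*-L_*(0)\ge0$.

\step{Step 1: Pin the intercept.} Let $Q_+,Q_-$ be empirical distributions of $n_+,n_-$ points, and put $\bar n=n_++n_-$ and $w=n_+/\bar n$. Define
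\[
G(v_+,v_-)=w\ip{Q_+}{\ell(\cdot,0)-\ell(\cdot,v_+)}+(1-w)\ip{Q_-}{\ell(\cdot,0)-\ell(\cdot,v_-)},\qquad \bar v=wv_++(1-w)v_- .
\]
We claim that:
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item $G\le\Delta_w(Q_+,Q_-)$ whenever $\bar v=0$;
\item along some sequence of pairs $(v_+,v_-)$, we have $\bar v\to0$ and $\liminf G\ge\Delta_w(Q_+,Q_-)$.
\end{enumerate}
Use the three-leaf tree with leaf distributions $Q_+$, $Q_-$ and $P_*$, and let the size $N$ of the third leaf tend to infinity. The total loss of a fit, minus that of the zero fit, is
\[
E_N(v_+,v_-)=Nb_{P_*}(\bar v)-\bar n\,G(v_+,v_-).
\]
Let $e_N=\inf_vE_N(v,v)\le0$, which corresponds to the intercept-only model. Exactness gives
\[
\inf E_N=e_N-\bar n\,\Delta_w(Q_+,Q_-).
\]
Since $\ell\ge0$, the function $G$ is bounded above. By Definition~\ref{def:regular}(iii), $\bar v\to0$ along any sequence on which $E_N$ is bounded above. Apply this to near-minimizers of $E_N(v,v)$. As $G$ is continuous at $(0,0)$ and vanishes there, we get $e_N\to0$. Taking $\bar v=0$ now gives (A), and taking near-minimizers of $E_N$ gives (B).

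\step{Step 2: Show that $b_y\ge0$.} Apply (A) with $Q_\pm=\delta_y$, $w=1/(j+1)$, $v_+=v$ and $v_-=-v/j$. This gives
\[
\ell(y,v)-\ell(y,0)+j\{\ell(y,-v/j)-\ell(y,0)\}\ge0 .
\]
Letting $j\to\infty$ yields $b_y(v)\ge0$. In particular, $H(y)\succeq0$.

\step{Step 3: Compute the Hessian of $I$.} Fix a finite set $F\supseteq\supp P_*$. Let $Q$ range over a compact subset of the open simplex over $F$, and let $\xi$ range over signed measures on $F$ with total mass zero and $|\xi(y)|\le1$. Estimates as $\varepsilon\downarrow0$ will be uniform in $Q$ and $\xi$. By Step 2, there is a constant $c_0>0$ with $b_Q\ge c_0b_{P_*}$ and $H_Q\succeq c_0H_{P_*}\succ0$. Put $\chi=z_\xi^TH_Q^{-1}z_\xi$.

Take $Q$, $\xi$ and $\varepsilon$ rational, with $Q_\pm=Q\pm\varepsilon\xi$ and $w=1/2$. Then
\begin{equation}\label{eq:G}
2G=-z_Q^T(v_++v_-)-\varepsilon z_\xi^T(v_+-v_-)-b_{Q_+}(v_+)-b_{Q_-}(v_-).
\end{equation}
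Choosing $v_\pm=\mp\varepsilon H_Q^{-1}z_\xi$ in (A) gives $2\Delta_{1/2}(Q_+,Q_-)\ge\varepsilon^2\chi-o(\varepsilon^2)$.

For the reverse bound, fix $\varepsilon$ and take the sequence in (B). Let $o_N(1)$ denote terms that tend to zero along it. From $\ell\ge0$ we have $-z(y)^Tv\le\ell(y,0)+b_y(v)$. Applying this to both $v_+$ and $v_-$, and using $v_++v_-\to0$, gives
\[
|z(y)^Tv_\pm|\le\ell(y,0)+b_y(v_+)+b_y(v_-)+o_N(1),\qquad y\in F .
\]
Let $\bar b=b_Q(v_+)+b_Q(v_-)$, which is eventually finite. For small $\varepsilon$, \eqref{eq:G} now gives
\[
2G\le O(\varepsilon)(1+\bar b)-\bar b/2+o_N(1).
\]
Since $\liminf G\ge0$, we get $\limsup\bar b=O(\varepsilon)$. By Definition~\ref{def:regular}(iii), $v_+$ and $v_-$ eventually lie in a ball about $0$ whose radius tends to zero with $\varepsilon$. On this ball, $b_{Q_\pm}(v)\ge(1-o(1))\,v^TH_Qv/2$. Inserting this in \eqref{eq:G} and maximizing the two quadratics separately gives $2\Delta_{1/2}(Q_+,Q_-)\le\varepsilon^2\chi+o(\varepsilon^2)$.

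Therefore $\varepsilon^{-2}\{2I(Q)-I(Q+\varepsilon\xi)-I(Q-\varepsilon\xi)\}\to\chi$ uniformly. By continuity, this also holds for real $Q$, $\xi$ and $\varepsilon$. So all second distributional derivatives of $I$ on the open simplex are smooth. Hence $I$ is smooth there, and
\begin{equation}\label{eq:hess}
-\nabla^2I(Q)[\xi,\xi]=z_\xi^TH_Q^{-1}z_\xi .
\end{equation}

\step{Step 4: Identify $I$.} Choose a finite set $F_0\supseteq\supp P_*$ such that the pairs $(z(y),H(y))$ with $y\in F_0$ affinely span all such pairs with $y\in\Y$. Consider the affine space of signed measures of mass one on $F_0$, with its origin placed in the open simplex. By \eqref{eq:hess}, Lemma~\ref{lem:pencil} applies to $-I$ on this space. It gives affine functions $g_j$ and $a_j$ with $r+J\le d$.

For each $y\in\Y$, choose $\pi_y$ in this space with $z_{\pi_y}=z(y)$ and $H_{\pi_y}=H(y)$. Define $g_j(y)=g_j(\pi_y)$ and $a_j(y)=a_j(\pi_y)$. Let $F\supseteq F_0$ be finite, and let $Q$ lie in the open simplex over $F$. The measure $\pi=\sum_yQ(y)\pi_y$ satisfies $H_\pi=H_Q\succ0$. Therefore $\ip{Q}{a_j}=a_j(\pi)>0$, and \eqref{eq:pencil} and \eqref{eq:hess} give
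\begin{equation}\label{eq:GPhess}
-\nabla^2I(Q)[\xi,\xi]=2\sum_{j=1}^r\ip{\xi}{g_j}^2+\sum_{j=1}^J\frac{\ip{\xi}{a_j}^2}{\ip{Q}{a_j}} .
\end{equation}
Letting $Q\to\delta_y$ shows that $a_j(y)\ge0$. The right side of \eqref{eq:GP} also satisfies \eqref{eq:GPhess}. Both it and $I$ are continuous on the simplex over $F$ and vanish at the vertices, so they are equal. Since $F$ was arbitrary, the proof is complete. \qed

\subsection{Proof of Corollary~\ref{cor:examples}}

\paragraph{Part (i).} We repeat a classical calculation \citep{burbea1982,latala2000}. If $P$ and $P'$ have means $m$ and $m'$, and $\bar m=wm+(1-w)m'$, then
\[
\Delta_w(P,P')=w\phi(m)+(1-w)\phi(m')-\phi(\bar m).
\]
Its Hessian in $(m,m')$ is $\operatorname{diag}\big(w/V(m),(1-w)/V(m')\big)-vv^T/V(\bar m)$, where $v=(w,1-w)^T$. This matrix is positive semidefinite exactly when $wV(m)+(1-w)V(m')\le V(\bar m)$. Now apply Theorem~\ref{thm:main}.

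\paragraph{Part (ii).} Take any empirical distribution $P_*$ with mean $m_*\in\mathcal M$. The GLM is regular at $\theta_*=\mu^{-1}(m_*)$. With $\gamma(\theta)=\mu'(\theta)/V(\mu(\theta))$ and all functions evaluated at $\theta_*$, we have
\[
z(y)=(m_*-y)\gamma,\qquad H(y)=\mu'\gamma+(m_*-y)\gamma' .
\]
Applying \eqref{eq:hess} to a distribution $Q$ with mean $m\in\mathcal M$ gives
\[
V(m)=\frac{H_Q}{\gamma^2}=V(m_*)+(m-m_*)\Big\{V'(m_*)-V(m_*)\frac{\mu''(\theta_*)}{\mu'(\theta_*)^2}\Big\}.
\]
So $V$ is affine, and comparing slopes gives $\mu''(\theta_*)=0$. The possible points $\theta_*$ are dense, so $\mu$ is affine.

\paragraph{Part (iii).} The first three rows are Gaussian--Poisson. For the Gini index, the one-hot vectors span an affine space of dimension $C-1$, so size $C-1$ suffices. Its Hessian has rank $C-1$, while each term in \eqref{eq:GPhess} has rank at most one, so no smaller size is possible.

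For entropy, size $C$ suffices. The Hessian is unbounded as $Q$ approaches the uniform distribution on the classes other than a given class $y$. By \eqref{eq:GPhess}, some $a_j$ must then be positive at $y$ and zero at every other class. This holds for each $y$, so $J\ge C$.

The Tsallis entropy is the sum over classes of the deviance impurities with $\phi(\mu)=\mu^q$, applied to the class indicators. Here $V$ is proportional to $\mu^{2-q}$, which is concave, so condition (c) holds. It also holds for $V(\mu)=\mu^\gamma$ with $0<\gamma<1$. Restrict either impurity to two responses (for the second, $0$ and $1$), with probabilities $1-x$ and $x$. Its second derivative diverges like a non-integer power of $x$ as $x\downarrow0$. It is therefore not rational, and \eqref{eq:GPhess} fails.

The Gamma, inverse Gaussian and negative binomial variance functions are $\mu^2$, $\mu^3$ and $\mu+\mu^2/\nu$ with $\nu>0$. All are strictly convex, so part (i) rules out an exact model.

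On the responses $\{0,1\}$, the misclassification and absolute error impurities both equal $\min(x,1-x)$. The impurity for the $\tau$-quantile equals $\min\{\tau x,(1-\tau)(1-x)\}$. Each is piecewise linear with a kink at some $x_0\in(0,1)$. For small $\varepsilon>0$, the function $\Delta_{1/2}$ vanishes at $(x_0+\varepsilon,x_0)$ and at $(x_0,x_0-\varepsilon)$ but is positive at their midpoint. So (c) fails. Finally, on the responses $\{0,M\}$, the Huber impurity divided by $M$ converges to a positive multiple of $\min(x,1-x)$ as $M\to\infty$. Convexity is preserved under limits, so (c) fails here too. \qed

\end{document}
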